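\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand\AC{\mathit{AC}}
\newcommand\id{\mathit{id}}
\newcommand\deq{\mathrel{\dot\approx}}
\newcommand\abb[1]{\langle #1\rangle}
\DeclareMathOperator\nf{nf}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\red{red}
\DeclareMathOperator\mgu{mgu}

\begin{document}

\title{Finite saturation with AC axioms\\ in the superposition calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite saturation with AC axioms}
\institute{}
\maketitle

\begin{abstract}
A superposition prover can handle associativity and commutativity (AC) by building them into unification and matching, or by keeping them as axioms and eliminating redundant consequences. The second method is simpler, but under the usual term orderings it diverges even on a single ground equation. We show that the ordering is the cause. We construct a reduction ordering, depending only on the signature and computable in polynomial time on ground terms, under which superposition with syntactic unification and closure redundancy terminates on the AC axioms together with any finite set of ground clauses. This gives a decision procedure. For equations with variables, we prove that a theory has a finite ground convergent presentation modulo AC if and only if, with finitely many abbreviations, it has a finite saturation in the ordinary calculus under a refinement of the same ordering. Left-linear systems need no abbreviations, while a single non-linear equation can need them under every ordering.
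\end{abstract}

\section{Introduction}

There are two established ways to reason about associative and commutative (AC) symbols by saturation. One is to work modulo AC, as in AC completion~\cite{PS81} and AC superposition~\cite{BG94ac,NR97}. This requires AC matching, and either AC unification or AC constraint solving. The other is to keep the ordinary calculus~\cite{BG94}, give it the AC axioms, and discard as many of their consequences as possible. This approach goes back to Martin and Nipkow~\cite{MN90}, and was developed for unit equality provers by Avenhaus, Hillenbrand and L\"ochner~\cite{AHL03}. Duarte and Korovin carried it over to full first-order logic by means of closure redundancy~\cite{DK21}, and later covered general ground joinability and connectedness~\cite{DK22}.

These results control the inferences among the AC axioms. They leave open whether the inferences between the axioms and the rest of a problem can be controlled too, so that the ordinary calculus reaches a finite saturation when reasoning modulo AC does. At first sight they cannot. Every finite set of ground equations has a finite convergent system modulo AC~\cite{NR91,Mar91}, yet under the usual orderings one ground equation is enough to make superposition diverge (Theorem~\ref{th:sorting}). The known rewriting procedures for ground AC problems all build AC in; see~\cite{Kap23} for an overview. By contrast, ordinary superposition decides ground problems over lists and arrays directly from their axioms~\cite{ARR03}.

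In this paper we close the gap for ground clauses and for equational theories. The usual orderings make the normal form of a sum a sorted list, in which the summands of a redex can lie arbitrarily far apart. We show that \emph{any} rule for choosing the first summand of a sum is realised by a reduction ordering under which the two AC axioms are already saturated. We can therefore choose normal forms in which redexes are visible to syntactic matching.

Our contributions are the following.
\begin{enumerate}
\item A fixed ordering under which superposition terminates on AC together with any finite set of ground clauses, in whatever order non-redundant inferences are performed, and a resulting decision procedure (Theorems~\ref{th:term} and~\ref{th:decide}). Any number of AC and free symbols is allowed, and no symbols are added.
\item For each ordering modulo AC, a single refinement under which all left-linear systems convergent for it have finite saturations (Theorem~\ref{th:linear}).
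\item For arbitrary equational theories, an equivalence between finite convergence modulo AC and finite ordinary saturation with abbreviations (Theorem~\ref{th:equiv}).
\item Proofs that the change of ordering and the abbreviations are both necessary (Theorems~\ref{th:sorting} and~\ref{th:abbrev}).
\end{enumerate}

The closest earlier results obtain finiteness by changing the presentation. Diekert~\cite{Die86} showed that finitely generated commutative monoids have finite convergent string rewriting systems over suitable generators. Eisenbud, Peeva and Sturmfels~\cite{EPS98} proved an analogue for Gr\"obner bases, and Theorem~\ref{th:sorting} adapts the obstruction they found for sorted monomials. Dershowitz, Marcus and Tarlecki~\cite{DMT88} showed that ordered rewriting solves every decidable word problem in some conservative extension. In Theorem~\ref{th:equiv} the new symbols only abbreviate linear terms, and the given ordering and normal forms are preserved up to AC. Left-linear AC completion~\cite{NHM23} also avoids AC unification, but it compares normal forms modulo AC and can diverge where general AC completion succeeds.

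Section~\ref{sec:prelim} fixes the calculus and Section~\ref{sec:order} constructs the orderings. Sections~\ref{sec:ground} and~\ref{sec:eq} treat ground clauses and equational theories. Section~\ref{sec:div} contains the negative results, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite signature with at least one constant; equality is the only predicate. Some binary symbols are \emph{AC symbols}, and the other symbols are \emph{free}. We write $+$ for an arbitrary AC symbol. The set $\AC$ contains, for each such symbol,
\[ x+y\approx y+x, \qquad (x+y)+z\approx x+(y+z). \]
Clauses are multisets of literals. The \emph{sides} of a clause are the sides of its literals, and a clause is \emph{positive} if it has no negative literal. Interpretations are congruences on ground terms, and entailment and equivalence refer to these. The size $|t|$ is the number of symbol occurrences in $t$.

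An \emph{ordering} $\succ$ is a well-order on ground terms which is compatible with contexts. It has the subterm property. Comparing all ground instances extends it to a reduction ordering on all terms. A set $E$ of equations \emph{rewrites} a ground term $u[l\sigma]$ to $u[r\sigma]$ if $l\approx r$, read in either direction, is in $E$ and $l\sigma\succ r\sigma$. It is \emph{ground convergent} if every irreducible ground term is the least term equal to it modulo $E$. Equivalently, ground terms equal modulo $E$ are joinable.

The \emph{class} $[t]$ of a ground term is the finite set of terms AC-equal to it. We apply function symbols and size to classes in the obvious way. The \emph{$+$-summands} of a class form the multiset obtained by flattening $+$ at the top; a class with another top symbol is its own only $+$-summand. A \emph{sum} is a class with an AC top symbol. For sums with the same top symbol, $\subseteq$ and $-$ refer to multisets of summands. We often use the following consequence of flattening.
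\begin{quote}
$(\ast)$\quad If some member of a class has a subterm of class $l$, then every member has a subterm whose class is $l$ or, if $l$ is a sum, some $d\supseteq l$.
\end{quote}

An \emph{AC ordering} $>$ is a well-order on classes which is compatible with contexts. An ordering $\succ$ \emph{refines} it if $[s]>[t]$ implies $s\succ t$. A class is \emph{least} (for $E$) if no smaller class is equal to it modulo $E\cup\AC$. The set $E$ is \emph{ground convergent modulo AC} if every class which is not least has a member $u[l\sigma]$ with $l\approx r$ in $E$ and $[l\sigma]>[r\sigma]$.

We write $>_0$ for the ground AC-compatible Knuth-Bendix order of Korovin and Voronkov~\cite{KV03,YWHM16}, with a total precedence and all weights equal to $1$. It is an AC ordering in which $|c|>|d|$ implies $c>_0d$. Its definition compares sizes, top symbols, and tuples or multisets of proper subterms, so dynamic programming computes it in polynomial time.

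\subsection*{Superposition and closure redundancy}

We use the standard rules, where $\deq$ stands for $\approx$ or $\not\approx$.
\begin{align*}
&\text{Superposition} &&
\frac{D\vee\underline{l\approx r}\qquad C\vee\underline{s[u]\deq t}}{(D\vee C\vee s[r]\deq t)\sigma}
&& \begin{array}{@{}l}\sigma=\mgu(l,u),\\ u\text{ not a variable,}\end{array}\\
&\text{Eq.\ Resolution} &&
\frac{C\vee\underline{s\not\approx t}}{C\sigma}
&& \sigma=\mgu(s,t),\\
&\text{Eq.\ Factoring} &&
\frac{C\vee s'\approx t'\vee\underline{s\approx t}}{(C\vee s'\approx t'\vee t\not\approx t')\sigma}
&& \sigma=\mgu(s,s').
\end{align*}
One negative literal is selected in every clause that has any. An underlined negative literal must be the selected one, and an underlined positive literal must belong to a positive clause. A \emph{ground instance} of an inference is a grounding $\theta$ of its premises, with $\sigma\theta=\theta$, which satisfies the ordering restrictions. For superposition these are that $l\theta\succ r\theta$, $s\theta\succ t\theta$, and underlined positive literals are strictly maximal in the instantiated premises. For factoring they are that $s\theta\succ t\theta$ and the underlined literal is maximal.

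A \emph{closure} $e\cdot\theta$ is an expression with a grounding substitution for its variables, taken up to renaming. Closures are ordered as in~\cite{DK21}. For terms, $s\cdot\theta\succ t\cdot\eta$ if $s\theta\succ t\eta$, or if $s\theta=t\eta$ and $s$ is a proper instance of $t$. Remaining ties are broken in a fixed computable way. Literal closures $(s\approx t)\cdot\theta$ and $(s\not\approx t)\cdot\theta$ are compared as the multisets $\{s\cdot\theta,t\cdot\theta\}$ and $\{s\cdot\theta,s\theta\cdot\id,t\cdot\theta,t\theta\cdot\id\}$. A clause closure $C\cdot\theta$ is compared as $\{L\cdot\theta\}$ if $C$ is the unit $L$, and as $\{L\theta\cdot\id\mid L\in C\}$ otherwise. This gives a well-founded total preorder.

A clause is \emph{redundant} in $N$ if each of its closures follows from smaller closures of $N$. An inference with conclusion $K$ is \emph{redundant} in $N$ if, for each ground instance $\theta$, the clause $K\theta$ follows from closures of $N$ smaller than the greatest premise closure. A set is \emph{saturated} if all inferences from it are redundant in it.

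Each step of a \emph{derivation} $N_0,N_1,\dotsc$ adds a clause or deletes a redundant one. By well-foundedness, every closure of $N_i$ follows, for each $j\ge i$, from closures of $N_j$ which are not greater. We call this \emph{persistence}.

\begin{lemma}\label{lem:clos}
\begin{enumerate}[(a)]
\item If some side of $D\eta$ exceeds all sides of $C\theta$, then $C\cdot\theta\prec D\cdot\eta$.
\item $C\cdot\theta\preceq C\theta\cdot\id$, with a tie if $C$ is not a unit. Closures of ground clauses are compared by the usual multiset ordering on clauses.
\item If $l$ and $r$ are not ground, $D$ is not a unit, and $D\eta$ has a side $m\succeq l\theta,r\theta$, then $(l\approx r)\cdot\theta\prec D\cdot\eta$.
\item Let $\theta$ be a ground instance of an inference with conclusion $K$, and let $m$ be the greatest side of the instantiated premises. All sides of $K\theta$ are $\preceq m$. If $m$ is one of them, then it is a side of a non-unit premise. Moreover, $K\theta\cdot\id$ is smaller than the greatest premise closure.
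\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a)--(c) follow from the definitions, since $m\cdot\id$ is the greatest closure representing $m$. The first two claims of (d) are clear for the unary rules. For superposition they hold because $s[r]\theta$ and $t\theta$ are smaller than $s\theta$.

The last claim follows from (a) unless $m$ is a side of $K\theta$. In that case, by (b), it suffices to find a non-unit premise greater than $K\theta$ in the usual ordering. If no premise is a unit, this is the standard fact that ground inferences are reductive. If the left premise of a superposition is a unit, then $K\theta$ is the right premise with one side decreased. If the right premise is a unit, then $m$ is a side of $D\theta$, so $l\theta=s\theta=m$. Then $K\theta$ is the left premise with $(l\approx r)\theta$ replaced by the smaller literal $(r\deq t)\theta$.
\qed\end{proof}

The next result is the completeness theorem of~\cite{DK21}. We repeat the model construction briefly, to cover our conventions on selection and ground instances.

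\begin{theorem}[Duarte and Korovin]\label{th:compl}
A saturated set $N$ without the empty clause has a model given by a convergent ground rewrite system $R\subseteq{\succ}$, whose rules are instances of positive literals of $N$.
\end{theorem}
\begin{proof}
Define $R$ by induction on ground terms $l$. Let $R_l$ contain the rules with left-hand side below $l$. If $l$ is irreducible by $R_l$, a \emph{candidate} for $l$ is a closure of a positive clause of $N$ representing $D\vee l\approx r$, where $l\succ r$, the literal $l\approx r$ is strictly maximal, and $D$ is false in $R_l\cup\{l\to r\}$. One least candidate, if there is any, \emph{produces} $l\to r$. Then $R$ has no overlaps, so it is convergent, and $D$ remains false in $R$.

Suppose that $C\cdot\theta$ is a least closure false in $R$. Then $\theta$ is irreducible, since reducing it would give a smaller false closure. To contradict saturation, it suffices to find a ground instance of an inference with a false conclusion and no premise closure greater than $C\cdot\theta$. Let $s\deq t$, with $s\succeq t$, be the selected literal of $C\theta$, or a maximal one if $C$ is positive. If $s=t$, use equality resolution. If $C$ is positive and $C\theta$ has another literal $s\approx t'$ with $t,t'$ joinable, use factoring.

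Otherwise $s$ is reducible by some $l\to r$ in $R$. Indeed, a false negative literal has joinable sides, and for a positive literal either $R_s$ reduces $s$ or $C\cdot\theta$ is a candidate for $s$. The closure producing $l\to r$ is not greater than $C\cdot\theta$. If $l\prec s$ this is Lemma~\ref{lem:clos}(a). If $l=s$ it holds in the positive case by the choice of a least candidate, and in the negative case because the literal contributes $s\cdot\id$ and a second closure representing $s$. Since $\theta$ is irreducible, superposition applies, and its conclusion is false.
\qed\end{proof}

\begin{lemma}\label{lem:unit}
A set of equations is saturated if and only if it is ground convergent.
\end{lemma}
\begin{proof}
If the set is saturated, the system $R$ of Theorem~\ref{th:compl} generates the same congruence, so it reduces every term which is not least. Conversely, consider a ground instance of an inference. By Lemma~\ref{lem:clos}(d) both sides of the conclusion are below $m$. Joining them uses only instances with sides below $m$, so Lemma~\ref{lem:clos}(a) applies.
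\qed\end{proof}

\section{Ordering construction}\label{sec:order}

The \emph{shape} of a ground term $f(t_1,\dotsc,t_n)$ is the tuple $(f,[t_1],\dotsc,[t_n])$. Replacing a subterm by an AC-equal one changes no shape above it. Within a class we may therefore rank the shapes as we please. Comparing semantic information before syntax is an idea familiar from semantic path orders~\cite{KL80}.

\begin{lemma}\label{lem:rank}
Let $>$ be an AC ordering, and assign to each shape a natural number, its \emph{rank}. There is an ordering $\succ$ refining $>$ such that $s\succ t$ whenever $[s]=[t]$ and the shape of $s$ has greater rank than that of $t$.
\end{lemma}
\begin{proof}
Associate with $s=f(s_1,\dotsc,s_n)$ the tuple $([s],\rho,f,s_1,\dotsc,s_n)$, where $\rho$ is the rank of its shape. Compare these tuples lexicographically, using $>$, the order on $\mathbb N$, a total precedence, and recursively $\succ$. By induction on depth this is a strict total order. It is well-founded because $>$ is and classes are finite.

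Let $s\succ t$. If $[s]>[t]$, then $f(\dotsc,s,\dotsc)$ has a greater class than $f(\dotsc,t,\dotsc)$. If $[s]=[t]$, these two terms have the same class and shape, so their arguments decide the comparison. In both cases $f(\dotsc,s,\dotsc)\succ f(\dotsc,t,\dotsc)$.
\qed\end{proof}

A \emph{pivot function} $\pi$ chooses one summand of every sum. It determines a \emph{normal} term in each class:
\begin{align*}
\nf(g(c_1,\dotsc,c_n))&=g(\nf(c_1),\dotsc,\nf(c_n)) &&\text{for free }g,\\
\nf(c)&=\nf(\pi(c))+\nf(c-\pi(c)) &&\text{for a $+$-sum }c.
\end{align*}
A normal sum is thus a right-nested list of its summands, and subterms of normal terms are normal. No coherence between the pivots of different sums is required.

\begin{theorem}\label{th:pivot}
For every AC ordering $>$ and pivot function $\pi$ there is an ordering refining $>$ under which $\AC$ is ground convergent and the irreducible terms are exactly the normal terms. If $>$ and $\pi$ are computable in polynomial time, then so is this ordering on ground terms.
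\end{theorem}
\begin{proof}
Shapes with a free top symbol get rank $0$. For a shape $(+,u,v)$, let $n$ be the number of summands of $u+v$ and let $e=\pi(u+v)$. If $e$ is a $+$-summand of $v$, let $i(v)\in\{1,\dotsc,n-1\}$ be the index of its first occurrence in the list $\nf(v)$. The rank is given by the first case that applies:
\[
\begin{cases}
0 & \text{if }u=e,\\
1 & \text{if $u$ is a $+$-sum and }\pi(u)=e,\\
1+i(v) & \text{if $e$ is a $+$-summand of }v,\\
n+1 & \text{otherwise.}
\end{cases}
\]
Take the ordering of Lemma~\ref{lem:rank}. We show that if $s$ and $t$ are normal and $s+t$ has positive rank, then an AC axiom applied at the root lowers the rank.
\begin{itemize}
\item In the second case $s=s_1+s_2$ with $[s_1]=e$, and $s_1+(s_2+t)$ has rank $0$.
\item In the third case with $i([t])=1$, the term $t+s$ has rank at most $1$.
\item In the third case with $i([t])>1$, we have $t=t_1+t_2$ and $i([t_2])=i([t])-1$. So $(s+t_1)+t_2$ has rank at most $i([t])$.
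\item In the last case $e$ is a summand of $[s]$, so $t+s$ has rank at most $n$.
\end{itemize}
A term of rank $0$ with normal arguments is normal. By induction, every irreducible term is therefore normal. The least term of a class is irreducible, so it is the normal term of that class.

Computing a rank takes at most $n$ evaluations of $\pi$ and tests of AC-equality, and a comparison makes linearly many recursive calls.
\qed\end{proof}

These orderings use associativity in both directions, depending on the instance. They do not need the extension axiom $x+(y+z)\approx y+(x+z)$ of~\cite{MN90,DK21}.

\section{Termination on ground clauses}\label{sec:ground}

The \emph{load} of a summand $e$ of a sum is $|e|$ times its multiplicity. Let $\pi_0$ choose a summand of maximal load, taking the $>_0$-least one in case of a tie. Let $\succ_0$ be the ordering that Theorem~\ref{th:pivot} gives for $>_0$ and $\pi_0$. It depends only on the signature and its precedence, and is computable in polynomial time. We use it throughout this section.

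\begin{example}
Take constants $a<_0b<_0c$, and write right-nested sums as words. The sorted form of the sum with two $a$'s, $n\ge2$ $b$'s and two $c$'s is $aa\,b^n\,cc$. A rule for $aabbcc$ cannot be applied to it by looking at a bounded part of the term. Its normal form under $\pi_0$ is $b^{n-2}\,abcabc$, so one ground rule for $abcabc$ reduces it for every $n$.
\end{example}

\subsection*{Ground equations}

For a sum $l$, let $\Ext(l)$ be the set of sums $c\supseteq l$ in which every load is at most $|l|$. This set is finite. If $l$ is not a sum, let $\Ext(l)=\{l\}$.

\begin{lemma}\label{lem:suffix}
If $d\supseteq l$ are sums, then the list $\nf(d)$ has a suffix $\nf(c)$ with $c\in\Ext(l)$.
\end{lemma}
\begin{proof}
If $d\notin\Ext(l)$, then the load of $\pi_0(d)$ exceeds $|l|$, so this summand occurs more often in $d$ than in $l$. Hence $d-\pi_0(d)\supseteq l$, and we conclude by induction.
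\qed\end{proof}

The next lemma is essentially the known finiteness of ground AC systems~\cite{NR91,Mar91}. We prove it in the form we need, with free symbols and a prescribed ordering.

\begin{lemma}\label{lem:basis}
Let $H$ be a finite set of ground equations. There is a finite set $L$ of classes which are not least for $H$, such that every class which is not least has a member with a subterm whose class is in $L$.
\end{lemma}
\begin{proof}
Write $\sim$ for equality modulo $H\cup\AC$, and $\hat c$ for the least class equivalent to $c$. Let $S$ consist of the classes of all subterms of members of $\widehat{[t]}$, where $t$ ranges over the subterms of $H$. Then $S$ is finite and its elements are least. Let $U_+\supseteq S$ be the set of classes whose $+$-summands all lie in $S$. Given a class $c$, collect those of its $+$-summands that lie in $S$. If there are any, they form an element $p$ of $U_+$, and $\red_+(c)$ is obtained by replacing $p$ by the smallest element of $U_+$ equivalent to it. Otherwise $\red_+(c)=c$.

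Define an algebra on the set of classes. Interpret $+$ by $(c,d)\mapsto\red_+(c+d)$. Interpret a free symbol $g$ by $\bar c\mapsto g(\bar c)$, except that the value is $s$ if all $c_i\in S$ and $g(\bar c)\sim s\in S$. This algebra satisfies $\AC$, since $\red_+(\red_+(c)+d)=\red_+(c+d)$. Let $\nu(t)$ be the value of a ground term $t$. By induction $\nu(t)\sim[t]$ and $\nu(t)\le_0[t]$, and $\nu(t)=\widehat{[t]}$ if $t$ is a subterm of $H$. So the algebra satisfies $H$. Hence $\nu$ is constant on equivalent terms, which gives $\nu(t)=\widehat{[t]}$ for all $t$.

Take a term whose class is not least, and a minimal subterm $t$ with the same property. The arguments of $t$ evaluate to their own classes, but $t$ does not. So either $[t]=g(\bar s)$ with $g$ free and all $s_i\in S$, or $[t]$ is a $+$-sum whose part $p\in U_+$ is not least. Let $L$ contain the classes of the first kind which are not least and, for each $+$, the $\subseteq$-minimal elements of $U_+$ among those which are not least. By Dickson's lemma $L$ is finite.
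\qed\end{proof}

\begin{lemma}\label{lem:RH}
For every finite set $H$ of ground equations there is a finite set $R_H$ of ground equations such that $\AC\cup R_H$ is equivalent to $\AC\cup H$ and is ground convergent under $\succ_0$.
\end{lemma}
\begin{proof}
Let $R_H=H\cup\{\nf(c)\approx\nf(\hat c)\mid l\in L,\ c\in\Ext(l)\}$. None of these classes $c$ is least, so $\nf(c)\succ_0\nf(\hat c)$. By Theorem~\ref{th:pivot} an irreducible term has the form $\nf(d)$. If $d$ were not least, then by Lemma~\ref{lem:basis}, $(\ast)$ and Lemma~\ref{lem:suffix} it would contain one of the terms $\nf(c)$. So $d$ is least, and $\nf(d)$ is the least term equal to it.
\qed\end{proof}

\subsection*{Arbitrary derivations}

Fix a finite set $G$ of ground clauses. Its \emph{atoms} are the equations occurring in it with either sign. Choose a bound $B$ on the sizes of the sides of $G$ such that, for every set $H$ of atoms, $R_H$ follows from $H$ and instances of $\AC$ with sides of size at most $B$. This is possible because only finitely many equational proofs are involved. The bound is used only in the analysis.

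Let $\Der(G)$ be the smallest set which contains $G$ and all positive clauses entailed by $\AC\cup G$, and is closed under the three inference rules. Here we drop all ordering and selection restrictions, except that the left premise of a superposition must be positive. Thus $\Der(G)$ contains everything obtainable from $\AC\cup G$ by inferences and demodulation, including clauses with variables.

The following lemma is a locality property in the spirit of~\cite{BG01}. We claim it only for $\Der(G)$, since the negative literals of an arbitrary consequence are extra hypotheses for which $B$ was not chosen.

\begin{lemma}\label{lem:local}
Let $T$ be a $\succ_0$-downward closed set of ground terms containing all terms of size at most $B$. Let $\AC_T$ be the set of ground instances of $\AC$ with sides in $T$. If $K\in\Der(G)$ and all sides of $K\theta$ are in $T$, then $G\cup\AC_T\models K\theta$.
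\end{lemma}
\begin{proof}
Let $I$ be a model of $G\cup\AC_T$. Let $H$ be the set of atoms true in $I$, and let $\sim$ be the congruence generated by $\AC\cup H$. By the choice of $B$, we have $I\models R_H$. If $s,t\in T$ and $s\sim t$, then $s$ and $t$ are joinable by Lemma~\ref{lem:RH}. The instances of $\AC$ used to join them lie in $\AC_T$, so $I\models s\approx t$.

Let $\equiv$ be the equivalence relation generated by $\sim$ and the restriction of $I$ to $T$. It need not be a congruence, but we can evaluate ground clauses under it. In a chain between two terms of $T$, merge consecutive $\sim$-steps. Every step then has both ends in $T$ and holds in $I$. Hence $\equiv$ agrees with $I$ on $T$. It follows that $\sim$, $\equiv$ and $I$ agree on the atoms, so all three satisfy $G$.

It remains to show that all ground instances of clauses in $\Der(G)$ are true under $\equiv$. We use induction on the definition of $\Der(G)$. By soundness they are all true under $\sim$, which is a model of $\AC\cup G$. Positive ones are therefore true under $\equiv$. Equality resolution and factoring preserve truth under any equivalence relation. For superposition, take instantiated premises $D\vee l\approx r$ and $C\vee s[l]\deq t$. The first is positive and true under $\sim$. If $D$ is true under $\sim$, it is true under $\equiv$. Otherwise $l\sim r$, so $s[l]\sim s[r]$ and thus $s[l]\equiv s[r]$. The conclusion then inherits its truth from the second premise.
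\qed\end{proof}

\begin{theorem}\label{th:term}
Let $G$ be a finite set of ground clauses. Consider any derivation from $\AC\cup G$ under $\succ_0$ whose added clauses belong to $\Der(G)$. Only finitely many of its steps add the conclusion of an inference from the current set which is not redundant in that set.
\end{theorem}
\begin{proof}
Consider such a step, with conclusion $K$ and a ground instance $\theta$ witnessing that the inference is not redundant. Let $m$ be the greatest side of the instantiated premises. We claim that $|m|\le B$.

Suppose that $|m|>B$. If $m$ is not a side of $K\theta$, let $T=\{t\mid t\prec_0m\}$. By Lemma~\ref{lem:clos}(a), the closures of $G$ and those of $\AC$ with sides in $T$ are smaller than the greatest premise closure. If $m$ is a side of $K\theta$, let $T=\{t\mid t\preceq_0m\}$. By Lemma~\ref{lem:clos}(d), $m$ is then a side of a non-unit premise, so the same statement holds by Lemma~\ref{lem:clos}(a) and (c). In both cases these closures entail $K\theta$ by Lemma~\ref{lem:local}. By persistence this contradicts the choice of $\theta$.

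Thus the witnesses $K\theta$ are multisets over a finite set of literals. If there were infinitely many steps, Dickson's lemma would give steps $i<j$ with $K_i\theta_i\subseteq K_j\theta_j$. Then $K_i\theta_i\models K_j\theta_j$ and
\[ K_i\cdot\theta_i\ \preceq\ K_i\theta_i\cdot\id\ \preceq\ K_j\theta_j\cdot\id. \]
By Lemma~\ref{lem:clos}(d), the last closure is smaller than the greatest premise closure at step $j$. By persistence this contradicts the choice of $\theta_j$.
\qed\end{proof}

In particular, performing non-redundant inferences in any order leads to a saturated set after finitely many steps. The proof relies on closure redundancy through Lemma~\ref{lem:clos}(c), which fails for the usual ordering on ground instances.

\subsection*{A decision procedure}

Redundancy is undecidable in general, so we now give an effective strategy. It keeps all clauses outside $\AC$ ground. Starting from $N=\AC\cup G$, perform the following steps for as long as possible.
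\begin{enumerate}[(S1),leftmargin=*]
\item Add the conclusion of a non-redundant inference whose unifier makes all premises ground.
\item Take a positive ground clause $D\vee l\approx r$ in $N$ such that $[l]$ is a sum, and take $c\in\Ext([l])$. Let $r_c$ be $r$ if $c=[l]$, and $r+\nf(c-[l])$ otherwise. Add $K=D\vee\nf(c)\approx r_c$, unless it follows from the ground instances of $N$ whose sides do not exceed the greatest side of $K$.
\end{enumerate}

\begin{theorem}\label{th:decide}
This procedure is effective and terminates with a saturated set. That set contains the empty clause if and only if $\AC\cup G$ is unsatisfiable.
\end{theorem}
\begin{proof}
At each stage there are finitely many possible steps. Only finitely many terms lie below a given one, so each test is an entailment between finitely many ground clauses, which is decidable.

All added clauses are in $\Der(G)$, so there are finitely many steps (S1) by Theorem~\ref{th:term}. By Lemma~\ref{lem:local}, a clause added by (S2) has sides of size at most $B$. It contains no clause added earlier, so there are finitely many steps (S2) by Dickson's lemma.

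Consider the final set. Inferences between AC axioms are redundant by Theorem~\ref{th:pivot} and Lemma~\ref{lem:unit}. Each side of an AC axiom contains all its variables. Hence the only other inferences not covered by (S1) are superpositions of a ground clause $D\vee l\approx r$ into an inner sum of an associativity axiom. In a ground instance, the axiom becomes $s\approx t$, where $s\succ_0t$ and $s$ is $l+u$ or $u+l$. The conclusion is $D\vee s[r]\approx t$.

By Lemma~\ref{lem:suffix}, $\nf([s])=w[\nf(c)]$ for some context $w$ and $c\in\Ext([l])$. Let $K$ be the corresponding clause of (S2). Its sides are below $s$: those of $D$ are at most $l$, and $r_c\prec_0\nf(c)\preceq_0t$. Since (S2) does not apply, $K$ follows from instances with sides below $s$. Moreover, $t$ is AC-equal to $w[\nf(c)]$, and $w[r_c]$ is AC-equal to $s[r]$. These four terms are below $s$, so both pairs are joinable by instances of $\AC$ with sides below $s$. The conclusion follows from these instances and $K$, and the inference is redundant by Lemma~\ref{lem:clos}(a).

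The last claim follows from soundness and Theorem~\ref{th:compl}.
\qed\end{proof}

\section{Equational theories}\label{sec:eq}

We now allow variables and an arbitrary AC ordering $>$. By Lemma~\ref{lem:unit}, finding a finite saturation amounts to finding a finite ground convergent set.

\subsection*{Left-linear systems}

A rule such as $g(a+x)\to x$ needs the summand $a$ near the front of a list. We therefore let the pivot function serve all linear patterns in turn.

\begin{theorem}\label{th:linear}
Every AC ordering $>$ has a refinement $\succ$ with the following property. Let $E$ be any finite set of left-linear rewrite rules whose ground instances decrease in $>$, and which is ground convergent modulo AC. Then $\AC\cup E$ is equivalent to a finite set of $\Sigma$-equations which is saturated under $\succ$.
\end{theorem}
\begin{proof}
Enumerate the linear terms as $p_1,p_2,\dotsc$, and say that a class \emph{matches} $p$ if it has the form $[p\sigma]$. For a sum with $n$ summands, let $2^{j-1}$ be the largest power of $2$ dividing $n$. The pivot is the greatest summand matching $p_j$ if there is one, and the greatest summand otherwise. Let $\succ$ be given by Theorem~\ref{th:pivot}. The index $j$ occurs once in any $2^j$ consecutive values of $n$. So if $W\ge k2^j$, the first $W$ entries of a normal list contain either all its entries matching $p_j$, or at least $k$ of them.

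\emph{Claim.} For every linear $p$ there is a bound $b(p)$ such that each normal term whose class matches $p$ is a syntactic instance of a linear term $q$, where $|q|\le b(p)$ and $q=_{\AC}p\sigma$ for some $\sigma$.

We use induction on $p$. If $p$ is a variable take $q=p$, and if its top symbol is free combine the terms obtained for the arguments. Otherwise let $p$ have $h$ variable summands and non-variable summands $p_{j_1},\dotsc,p_{j_k}$. Choose $W\ge k+h$ such that $W\ge k2^{j_i}$ for all $i$. A match assigns distinct entries of the list to the $p_{j_i}$. It leaves at least $h$ entries over, and none if $h=0$. If the entry assigned to $p_{j_i}$ is not among the first $W$, then at least $k$ of the first $W$ match $p_{j_i}$, and we can use an unassigned one instead. So we may assume that all assigned entries are among the first $W$.

Form $q$ by replacing the assigned entries by the terms given by the induction hypothesis, with disjoint variables. Replace each other entry among the first $W$, and the remaining tail if there is one, by a fresh variable. This gives at least $h$ variable summands, and none if $h=0$. Distribute them among the variable summands of $p$. Since $p$ is linear, the substitutions combine, and the claim follows.

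Let $E^e$ consist of $E$ and the rules $l+z\to r+z$, with $z$ fresh, for $l\to r$ in $E$ with top symbol $+$. Add to $\AC\cup E$ all equations $q\approx r\sigma$ such that $l\to r$ is in $E^e$, $|q|\le b(l)$ and $q=_{\AC}l\sigma$. Up to renaming these are finitely many consequences of $\AC\cup E$. An irreducible term is normal. If its class were not least, then by $(\ast)$ the class of some subterm would match a left-hand side of $E^e$. By the claim, that subterm would be reducible by an added equation. So the set is ground convergent.
\qed\end{proof}

\subsection*{Arbitrary equations}

Let $p$ be a linear non-variable $\Sigma$-term with variables $x_1,\dotsc,x_k$. An \emph{abbreviation} for $p$ is a new symbol $\abb p$ with the \emph{definition} $\abb p(x_1,\dotsc,x_k)\approx p$. We write $t^\circ$ for the expansion of all abbreviations in $t$, and define the class of a ground term $t$ to be $[t^\circ]$. With finitely many abbreviations each class still has finitely many members, as $|t|\le|t^\circ|$. Also $>$ remains compatible with contexts. So Lemma~\ref{lem:rank} holds for the extended signature, with the same proof.

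\begin{theorem}\label{th:equiv}
Let $E\supseteq\AC$ be a set of $\Sigma$-equations and $>$ an AC ordering. The following are equivalent.
\begin{enumerate}[(i)]
\item $E$ is equivalent to a finite set of equations which is ground convergent modulo AC with respect to $>$.
\item For some finite set $\Delta$ of definitions, $E\cup\Delta$ is equivalent to a finite set of equations which is saturated under an ordering refining $>$.
\end{enumerate}
If $>$ is computable, the ordering in (ii) can be chosen computable on ground terms.
\end{theorem}
\begin{proof}
Assume (ii), with saturated set $E_2$. Expanding abbreviations in proofs shows that $E_2^\circ$ is equivalent to $E$. Let $c$ be a class which is not least, and let $t$ be its $\succ$-least member in the extended signature. By Lemma~\ref{lem:unit} there is a rewrite step $t=u[l\sigma]\to u[r\sigma]$. By the choice of $t$, it leads to a smaller class. Hence $t^\circ$ contains $(l\sigma)^\circ$, and $[l\sigma]>[r\sigma]$. This proves (i).

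Now assume (i), with finite set $E_1$. We may suppose that no side in $E_1$ is a variable, since such a variable can be instantiated by $g(\bar y)$ for each $g\in\Sigma$. The plan is to connect the shapes of each class by steps at the root, and to rank them by their distance from a shape which exposes a redex. Fix the pivot function that chooses the greatest summand. Normal terms are $\Sigma$-terms, as before.

\emph{The equations.} Let $\|p\|$ count the occurrences of function symbols in $p$, and let $M\ge1$ bound this number for the sides of $E_1$. Introduce abbreviations for all linear $p$, up to renaming, with $2\le\|p\|\le M+4$. If $\|p\|=1$, let $\abb p$ be the top symbol of $p$. Let $Z$ consist of all equations $s\approx t$ such that $s^\circ=_{\AC}t^\circ$ and each side is linear with one or two occurrences of function symbols. Up to renaming $Z$ is finite. It contains $\AC$ and expands abbreviations one symbol at a time, so it is equivalent to $\AC\cup\Delta$.

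For each $l\approx r$ in $E_1$, in both directions, write $l=p(x_{i_1},\dotsc,x_{i_k})$ with $p$ linear. Let $E_2$ consist of $Z$ and the equations
\begin{equation}\label{eq:rule}
\abb p(x_{i_1},\dotsc,x_{i_k})\approx r.
\end{equation}
Then $E_2$ is equivalent to $E\cup\Delta$.

\emph{Moves.} We view a shape $(\abb p,c_1,\dotsc,c_k)$ as a \emph{pattern} $p$ whose variables \emph{carry} the classes $c_i$. There is a \emph{move} from it to a shape $\beta$ if an equation of $Z$, applied at the root, turns $\abb p(\nf(c_1),\dotsc,\nf(c_k))$ into a term of shape $\beta$. Moves preserve the class, and include the following.
\begin{itemize}
\item \emph{Permute:} replace $p$ by an AC-equal pattern.
\item \emph{Fold:} replace a proper subterm $g(\bar y)$ of $p$, whose variables carry $\bar c$, by one variable carrying $g(\bar c)$.
\item \emph{Unfold:} if $\|p\|<M+4$ and a variable carries $c$ with $\nf(c)=g(\bar t)$, replace it by $g(\bar y)$, where $y_i$ carries $[t_i]$.
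\end{itemize}

If $\|p\|\le M+1$, we can also \emph{split} a variable carrying $c'+c''$ into $y'+y''$, where $y'$ carries $c'$ and $y''$ carries $c''$. To do so, keep in its place a sum of at most three variables: a source, and accumulators for $c'$ and $c''$. Initially only the source is present. Take one summand from the source by unfolding it, or take the source itself if it is a single summand. Assign this summand to one of $c'$, $c''$ which still lacks it. It either becomes the corresponding accumulator, or is merged with it by permuting and folding. Repeat until the source is gone. At most four variables are present at any time, so at most three function symbols are added.

\emph{Connectivity.} From any shape $\alpha$ we can reach every shape $\beta$ of the same class whose pattern $q$ has $\|q\|\le M$. Fold $\alpha$ and $\beta$ as far as possible, obtaining shapes $\alpha_0$ and $\beta_0$ with the same top symbol in $\Sigma$. If this symbol is free, then $\alpha_0=\beta_0$. Otherwise $\alpha_0=(+,c_1,c_2)$ and $\beta_0=(+,d_1,d_2)$ with $c_1+c_2=d_1+d_2$. Allocate the summands of $c_1$ and $c_2$ to $d_1$ and $d_2$, and split each $c_i$ that contributes to both. This is allowed because the pattern has at most $2\le M+1$ function symbols before each split. Permuting and folding then gives $\beta_0$. Finally, undo the folds that led from $\beta$ to $\beta_0$, by unfolding for free symbols and by splitting for AC symbols.

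\emph{The ordering.} Choose a \emph{target} shape for each class $c$. If $c$ is least, take the shape of $\nf(c)$. Otherwise choose a $\Sigma$-term $u[l\sigma]$ in $c$ with $l\approx r$ in $E_1$ and $[l\sigma]>[r\sigma]$. If $l\sigma$ is a proper subterm, take the shape of $u[l\sigma]$, which has an argument that is not least. If it is the whole term, take $(\abb p,[x_{i_1}\sigma],\dotsc,[x_{i_k}\sigma])$, with $p$ as in~\eqref{eq:rule}. Let the rank of a shape be the least number of moves to the target of its class, and apply Lemma~\ref{lem:rank}.

We show by induction that every $E_2$-irreducible term $t$ is the normal term of a least class. Its arguments are such terms. If its rank were positive, the first move of a shortest path would rewrite it. So $t$ has the target shape. Suppose that its class is not least. Since the classes of its arguments are least, the target is of the last kind. Then $t=\abb p(x_{i_1},\dotsc,x_{i_k})\sigma'$, where $x\sigma'=\nf([x\sigma])$. Equation~\eqref{eq:rule} rewrites it to $r\sigma'$, whose class is smaller, a contradiction. Hence the class of $t$ is least and $t$ is normal. Each congruence class of $E_2$ thus has only one irreducible term, which proves (ii).

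If $>$ is computable, targets can be found by searching the finite class, instantiating variables that occur only in $r$ by the least constant. Ranks are then distances in a computable finite graph.
\qed\end{proof}

The theorem applies, for instance, to the convergent systems for abelian groups and commutative rings~\cite{PS81}, with $>$ an AC-compatible path order~\cite{Rub02}. It also covers equations which cannot be oriented modulo AC.

\section{Divergence}\label{sec:div}

Superposition derives only equations from equations. If no equivalent finite set of equations is saturated, then no strategy can reach a finite saturation.

\subsection*{Sorting orderings}

Call an ordering \emph{sorting} if $(s+t)+u\succ s+(t+u)$ for all ground terms, and $s\succ t$ implies both $s+t\succ t+s$ and $s+(t+u)\succ t+(s+u)$. These are the assumptions made for AC joinability in~\cite{DK21}, and they hold for KBO and LPO.

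\begin{theorem}\label{th:sorting}
Let $w=a+(b+c)$ for distinct constants $a,b,c$. Under a sorting ordering, no finite set of equations equivalent to $\AC\cup\{w+w\approx w\}$ is saturated.
\end{theorem}
\begin{proof}
By symmetry let $a\prec b\prec c$. Represent a sum of these constants by its vector of multiplicities. The least term with a given vector is the sorted right-nested list. A vector with a zero entry is equivalent only to itself, and two positive vectors are equivalent exactly when they differ by a multiple of $(1,1,1)$. Deleting entries makes a list smaller. So a sorted list with at most one $a$ is the least term equal to it.

Suppose that an equivalent finite set is saturated, and hence ground convergent. Let $n\ge2$ exceed the sizes of its sides, and let $t$ be the sorted list with vector $(2,n,2)$. It is not least, but its proper subterms are. So $t=l\sigma\succ r\sigma$ for an equation $l\approx r$ of the set. By the choice of $n$, the rightmost branch of $l$ ends in a variable $z$ such that $z\sigma$ contains both $c$'s. This variable occurs only once in $l$.

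Change the value of $z$ to a sum of $k$ copies of $b$. The resulting instance of $l$ contains no $c$, so it is AC-equal to the corresponding instance of $r$. As this holds for every $k$, the variable $z$ occurs exactly once in $r$, and the other summands of the two sides agree. Hence $r\sigma$ is AC-equal to $t$. This is impossible, because $t$ is sorted and $t\succ r\sigma$.
\qed\end{proof}

\subsection*{Non-linear equations}

Let $\Sigma$ consist of $+$, a free binary symbol $h$, a unary symbol $g$ and constants $a,b$. The rule $h(x,x+y)\to b$ decreases size. Its only overlaps modulo AC are at the root and are trivial, so it is ground convergent modulo AC for $>_0$. Theorem~\ref{th:equiv} therefore gives it a finite saturation with abbreviations.

\begin{theorem}\label{th:abbrev}
Under no ordering is a finite set of $\Sigma$-equations equivalent to $\AC\cup\{h(x,x+y)\approx b\}$ saturated.
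\end{theorem}
\begin{proof}
Suppose that there is such a set, and let $d$ bound the depth of its sides. Take $n>2^d$, and let $u$ be the least term AC-equal to $g(a)+g^2(a)+\dotsb+g^n(a)$. Only AC-variants of $u$ are equal to it in the theory, so $u$ and its subterms are irreducible. At least two summands $e$ lie at depth greater than $d$ in $u$. The terms $h(e,u)$ are all equal to $b$, so one of these two is not least. It must be reducible at the root, say $h(e,u)=l\sigma\succ r\sigma$.

Some variable $z$ of $l$ lies strictly above the occurrence of $e$ in $u$. Its value is a sum or the whole term, and occurs only once in $h(e,u)$. Let $\sigma'$ agree with $\sigma$ except that $z\sigma'=g^k(a)$, where $k>|l\sigma|+|r\sigma|$. Then $l\sigma'$ is either $g^k(a)$ or a term $h(e,u')$ in which $e$ is not a summand of $u'$. In both cases only AC-variants are equal to it in the theory, so $l\sigma'=_{\AC}r\sigma'$.

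By the choice of $k$, the subterm $g^k(a)$ occurs in these two terms exactly at the positions of $z$. It contains no AC symbol, so replacing it everywhere by $z\sigma$ preserves AC-equality. Hence $r\sigma=h(e,u'')$ with $u''=_{\AC}u$. But then $u''\succeq u$ and $r\sigma\succeq l\sigma$, a contradiction.
\qed\end{proof}

\section{Conclusion and future work}\label{sec:concl}

With one fixed ordering, superposition with syntactic unification and closure redundancy terminates on all ground problems over AC and decides them. For equational theories, finite convergence modulo AC coincides with finite ordinary saturation once abbreviations are allowed and the ordering is refined. Neither the new orderings nor the abbreviations can be dispensed with.

Our results concern finiteness, and we make no claim about efficiency. The sets $\Ext(l)$ can be very large, and the ordering of Theorem~\ref{th:equiv} depends on the theory and performs AC matching internally. An implementation would need good approximations of the orderings on terms with variables.

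Two theoretical questions remain. Theorems~\ref{th:linear} and~\ref{th:equiv} construct finite saturations, but we do not know whether every fair derivation finds one. We also leave open which sets of non-unit clauses with variables admit a similar transfer from AC superposition to the ordinary calculus.

\end{document}
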